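\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\case}[1]{\par\medskip\noindent\textit{Case #1}}

\begin{document}

\title{A Short Algorithmic Proof of the Structure Theorem\\ for Excluded Topological Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grohe and Marx proved that graphs without a subdivision of a fixed
$k$-vertex graph have tree decompositions of bounded adhesion in which
each torso either excludes a large clique minor or has few vertices of
large degree. They also showed how to find such a decomposition in time
$f(k)\cdot n^{O(1)}$. We give a short proof of both statements. The
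existence of the decomposition is derived from Menger's Theorem alone,
without tangles, uncrossing, blocks, or lean tree decompositions. The
algorithm follows the proof and consists of minimum cut computations and
at most $n^2$ searches for a clique minor.
\end{abstract}

\section{Introduction}

A graph $H$ is a \emph{topological subgraph} of $G$ if some subgraph of
$G$ is a subdivision of $H$. There are two evident reasons why a graph
may fail to have a large clique as a topological subgraph: it may have no
large clique minor, or it may have too few vertices of large degree.
Grohe and Marx~\cite{GM} showed that, up to tree decompositions, there
are no others. Together with the description of graphs with an excluded
minor by Robertson and Seymour~\cite{RS16}, this gives the following
result (Theorem~\ref{th:global} and Corollary~\ref{cor:emb} are the exact
statements).

\begin{theo}[\cite{GM}, informal]\label{th:intro}
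If $H$ is not a topological subgraph of $G$, then $G$ has a tree
decomposition in which each torso has few vertices of large degree or is
almost embeddable in a surface of small genus, with all bounds depending
only on $H$. The decomposition can be found in time
$f(H)\cdot|V(G)|^{O(1)}$.
\end{theo}

The original proof builds the decomposition from the root downwards. At
each node it looks for an unbreakable set, passes to the tangle of that
set, and uncrosses two families of extremal separations, one for clique
minors and one for vertices of large degree. Erde and
Wei\ss auer~\cite{EW} found a shorter proof of the existence statement,
the simplest we are aware of. They start from an atomic tree
decomposition, show that it efficiently distinguishes blocks from clique
minors, color its nodes accordingly, and contract the subtrees of one
color. They quote three results: the leanness of atomic
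decompositions~\cite{BD}, Wei\ss auer's theorem on parts without a
block~\cite{W}, and a lemma of Robertson and Seymour on rooted clique
minors~\cite{RS13}. The algorithm they sketch takes time $n^{f(H)}$.
Fixed-parameter algorithms for unbreakable and lean decompositions are
now available~\cite{Cetal,Kor}, but these are substantial results in
their own right.

Our proof also works from the root downwards. At each node we have a set
$S$ of fixed size that must go into the bag, and we ask whether there is
a clique minor with one vertex of $S$ in each branch set. If there is
none, then the large clique minors can be cut off one after another, and
what remains is a bag with a minor-free torso. If there is one, then we
take a \emph{smallest} bag that contains $S$ and keeps the adhesion below
$|S|$. Its torso has fewer than $k:=|V(H)|$ vertices of large degree. In
both cases we handle one separation at a time, so separations never have
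to be uncrossed or arranged in a tree. Each step makes the graph or the
bag smaller, so the algorithm needs no additional ideas.

The bounds are close to those of~\cite{EW}. Our adhesion and excluded
clique are about twice as large, the degree bound is the same, and a
torso has fewer than $k$ exceptional vertices instead of fewer than
$k^2$.

We use earlier results and ideas as follows.
\begin{itemize}
\item The only results used without proof are Menger's Theorem, a minor
test for the algorithm, and the theorem of~\cite{RS16} with its
algorithmic version for Corollary~\ref{cor:emb}. The last two play the
same roles in~\cite{GM}.
\item Lemma~\ref{lem:root} is a version of the rooted clique lemma
of~\cite{RS13}. We include a proof, which follows the usual induction by
edge contraction. Using rooted cliques to realize the new edges of a
torso, and duplicating vertices to obtain a subdivision
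(Lemma~\ref{lem:subdiv}), are ideas from~\cite{GM} that also appear
in~\cite{EW}.
\item Lemma~\ref{lem:shrink} applies the exchange argument of Bellenbaum
and Diestel~\cite{BD} to a single bag, and our degree count is related to
the one in~\cite{W}. Kumabe~\cite{Kum} recently constructed
edge-unbreakable decompositions by repeatedly shrinking a root bag around
a prescribed set.
\end{itemize}
What is new is the case distinction on $S$, which lets these arguments be
used on one bag at a time and removes the machinery that connected them.
We treat only the structure theorem and its algorithm, not the
applications in~\cite{GM} to domination and isomorphism.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure}
states the theorem and reduces it to two local lemmas, which are proved
in Section~\ref{sec:local}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $|G|:=|V(G)|$. For $W\subseteq V(G)$,
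the set $N^G(W)$ of \emph{neighbors} of $W$ consists of the vertices
outside $W$ adjacent to a vertex of $W$, and $N^G[W]:=W\cup N^G(W)$. The
superscript is dropped for the graph named $G$. We write $K[X]$ for the
complete graph on $X$ and identify components with their vertex sets.

A set $Q$ \emph{separates} $X$ from $Y$ if it meets every $X$--$Y$ path;
it may intersect $X$ and $Y$. By Menger's Theorem, the least size of such
a set equals the largest number of disjoint $X$--$Y$ paths. A smallest
set and a largest family of paths can be found in polynomial time.

Two disjoint vertex sets \emph{touch} if an edge joins them. A
\emph{clique image} of \emph{order} $m$ is a family of $m$ nonempty
connected vertex sets, its \emph{branch sets}, that are pairwise disjoint
and pairwise touch. Thus $K_m$ is a minor of $G$ exactly if $G$ has a
clique image of order $m$. The image is \emph{rooted at} $Z$ if $m=|Z|$
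and every branch set contains exactly one vertex of $Z$.

\begin{theo}[\cite{RS13,KW10}]\label{th:minor}
For some computable $f$, one can find a clique image of order $m$ in a
graph $G$, or determine that none exists, in time $f(m)\cdot|G|^{O(1)}$.
\end{theo}

A \emph{tree decomposition} of $G$ consists of a tree $T$ and \emph{bags}
$\beta(t)\subseteq V(G)$ for $t\in V(T)$, such that every edge of $G$
lies in a bag and the bags containing any given vertex form a nonempty
subtree. The \emph{adhesion set} of $tu\in E(T)$ is
$\beta(t)\cap\beta(u)$, and the \emph{adhesion} is the largest size of
such a set. The \emph{torso} at $t$ is obtained from $G[\beta(t)]$ by
making the adhesion set of each edge at $t$ a clique.

\section{The Global and Local Theorems}\label{sec:structure}

The theorem is trivial if $|H|\le1$. From now on, let $k\ge2$ and
\[
p:=k(k-1),\qquad s:=2p .
\]
Whenever we speak of polynomial time, the polynomial does not depend on
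$k$.

\begin{theo}[Global Structure Theorem]\label{th:global}
Let $H$ be a graph with $k$ vertices. If $H$ is not a topological
subgraph of $G$, then $G$ has a tree decomposition of adhesion less than
$s$ in which every torso
\begin{enumerate}[label=\textup{(\roman*)}]
\item has fewer than $k$ vertices of degree at least $2k^4$, or
\item has no $K_{2s}$-minor.
\end{enumerate}
Moreover, for an arbitrary $n$-vertex graph $G$, such a decomposition or
a subdivision of $H$ in $G$ can be found in time $f(k)\cdot n^{O(1)}$,
where $f$ is computable.
\end{theo}

This is Theorem~4.1 of~\cite{GM} with explicit constants. The third kind
of torso allowed there, of bounded size, is not needed. Call a graph
\emph{good} if it satisfies (i) or (ii). Subgraphs of good graphs are
good. The local theorem finds a single bag, which we describe as follows.

\begin{defn}
Let $S\subseteq V(G)$ with $|S|=s$. A \emph{center} for $(G,S)$ is a set
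$B$ with $S\subseteq B\subseteq V(G)$ such that $|N(C)|<s$ for every
component $C$ of $G\setminus B$. Its \emph{torso} is
\[
G[B]\;\cup\;K[S]\;\cup\;\bigcup_{C}K[N(C)],
\]
where $C$ ranges over the components of $G\setminus B$.
\end{defn}

In particular, $V(G)$ is a center, and its torso is $G\cup K[S]$.

\begin{theo}[Local Structure Theorem]\label{th:local}
Given $G$ and $S\subseteq V(G)$ with $|S|=s$, one can find a subdivision
of $K_k$ in $G$ or a center for $(G,S)$ with a good torso. This takes
polynomial time, apart from at most $|G|$ calls to
Theorem~\ref{th:minor} with $m=2s$ on graphs with at most $|G|$ vertices.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{th:global}]
If we ever find a subdivision of $K_k$, we return a subdivision of $H$
inside it. Otherwise, given $G$ and $R\subseteq V(G)$ with $|R|<s$, we
construct a tree decomposition of adhesion less than $s$ with good
torsos, and with a root whose bag contains $R$ and whose torso stays good
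when $K[R]$ is added. The theorem is the case $R=\emptyset$.

If $|G|\le s$, a single bag will do, since $s<2k^4$. Otherwise extend $R$
to a set $S$ of size $s$, and let $B$ be the center given by
Theorem~\ref{th:local}. For each component $C$ of $G\setminus B$ we have
$|N(C)|<s\le|B|$, so $G[N[C]]$ is smaller than $G$. Decompose it
recursively, with $N(C)$ in the role of $R$, and join the roots of all
these decompositions to a new root with bag $B$. The result is a tree
decomposition of $G$ whose new adhesion sets are the sets $N(C)$. The
torso at the new root, with $K[R]$ added, is a subgraph of the torso of
$B$. All other torsos are good by induction.

Since $S\neq R$ and $C\neq\emptyset$, every non-root bag contains a
vertex missing from its parent's bag. Hence a nonempty graph yields at
most $n$ nodes, and the whole construction takes polynomial time apart
from at most $n^2$ calls to Theorem~\ref{th:minor}.
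\end{proof}

\subsection{Refining the minor-free torsos}

A graph is \emph{$h$-almost embeddable} if, after deleting an \emph{apex
set} of at most $h$ vertices, it is a union $G_0\cup G_1\cup\dots\cup
G_q$ with $q\le h$ of the following form. The graph $G_0$ is embedded in
a surface of Euler genus at most $h$ and avoids the interiors of $q$
disjoint closed disks. The graphs $G_1,\dots,G_q$ are pairwise disjoint.
For $i\ge1$, the common vertices of $G_0$ and $G_i$ lie on the boundary
of the $i$th disk, say in the cyclic order $u_1,\dots,u_\ell$, and $G_i$
has a path decomposition into $\ell$ bags of size at most $h+1$, the
$j$th of which contains $u_j$. We only need that this property survives
the deletion of edges, with the same apex set.

\begin{theo}[\cite{RS16,KW11,GKR}]\label{th:rs}
For every $m$ there is an $h$ such that every graph $G$ without a
$K_m$-minor has a tree decomposition with $h$-almost embeddable torsos.
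The decomposition and an apex set for each torso can be found in time
$f(m)\cdot|G|^{O(1)}$, where $f$ is computable.
\end{theo}

As in~\cite[Corollary~4.4]{GM}, this gives the exact form of
Theorem~\ref{th:intro}.

\begin{cor}\label{cor:emb}
For every $k$ there is an $h$ with the following property. Given a
$k$-vertex graph $H$ and a graph $G$, one can find in time
$f(k)\cdot|G|^{O(1)}$, with $f$ computable, a subdivision of $H$ in $G$
or a tree decomposition of $G$ in which every torso satisfies
\textup{(i)} or is $h$-almost embeddable. Apex sets for the torsos of the
second kind are found as well.
\end{cor}

\begin{proof}
Apply Theorem~\ref{th:global}. Replace each node $t$ whose torso violates
(i) by the decomposition of that torso given by Theorem~\ref{th:rs} with
$m=2s$. The adhesion set of each tree edge at $t$ is a clique of the
torso, so it lies in one of the new bags; reattach the edge there. Old
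edges keep their adhesion sets. Thus the remaining old nodes keep their
torsos, and each new node has a torso that is a spanning subgraph of an
$h$-almost embeddable graph.
\end{proof}

\subsection{The two local lemmas}

The first lemma returns either a center or a rooted clique image, and the
second takes that image as its input. In both, $S\subseteq V(G)$ and
$|S|=s$.

\begin{lem}[Minor-free center]\label{lem:minorfree}
Given $G$ and $S$, one can find, within the time bound of
Theorem~\ref{th:local}, a clique image in $G$ rooted at $S$ or a center
for $(G,S)$ whose torso satisfies \textup{(ii)}.
\end{lem}

\begin{lem}[Bounded-degree center]\label{lem:degree}
Given $G$, $S$, and a clique image in $G$ rooted at $S$, one can find in
polynomial time a subdivision of $K_k$ in $G$ or a center for $(G,S)$
whose torso satisfies \textup{(i)}.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:local}]
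Apply Lemma~\ref{lem:minorfree}. If it returns an image, apply
Lemma~\ref{lem:degree}.
\end{proof}

\section{Proofs of the Local Lemmas}\label{sec:local}

\subsection{Rooting a clique minor}

Both proofs use the following version of~\cite[(5.3)]{RS13}.

\begin{lem}\label{lem:root}
Let $Z\subseteq V(G)$, and let $I$ be a clique image of order at least
$2|Z|$ in $G\cup K[Z]$. Call a set $W\subseteq V(G)\setminus Z$ a
\emph{pocket} if it includes a branch set of $I$. In polynomial time one
can find
\begin{enumerate}[label=\textup{(\arabic*)}]
\item a clique image in $G$ rooted at $Z$, or
\item a pocket $W$ with $|N(W)|<|Z|$ and a clique image in $G[N[W]]$
rooted at $N(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|G|$. Call a branch set \emph{free} if it avoids
$Z$. There are at least $|Z|$ free branch sets, and they form a clique
image in $G$. Note the following.
\begin{itemize}
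\item[$(*)$] If $Q$ avoids a free branch set and separates it from $Z$,
then the component of $G\setminus Q$ containing that branch set is a
pocket with at most $|Q|$ neighbors.
\end{itemize}

\case{1: Some pocket $W$ has $|N(W)|\le|Z|$ and $N(W)\neq Z$.}
Choose such a $W$ with $|N(W)|$ minimum. Then no pocket at all has fewer
neighbors. Let $Z':=N(W)$ and $G':=G[N[W]]$. Some vertex of $Z$ is
missing from $G'$, so $|G'|<|G|$.

Every branch set equals or touches a branch set inside $W$, so it meets
$N[W]$. If it avoids $Z'$, it therefore lies in $W$ and keeps all its
incident edges in $G'$. If it meets $Z'$, then so does every component of
its intersection with $G'$. Hence intersecting the branch sets with
$N[W]$ gives a clique image $I'$ in $G'\cup K[Z']$ of the same order as
$I$. Every pocket for $(G',Z',I')$ is a pocket for $(G,Z,I)$ with the
same neighbors, so it has at least $|Z'|$ of them. By induction, we get a
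clique image $J$ in $G'$ rooted at $Z'$.

If $|Z'|<|Z|$, we have (2). Suppose that $|Z'|=|Z|$. A set separating $Z$
from $Z'$ in $G\setminus W$ separates $Z$ from $W$ in $G$, so by $(*)$ it
has at least $|Z|$ vertices. Thus $G\setminus W$ contains $|Z|$ disjoint
$Z$--$Z'$ paths. Adding each path to the branch set of $J$ in which it
ends gives (1).

\case{2: Case 1 does not apply, and a free branch set contains an edge
$uv$.}
Contract $uv$. Suppose that the new graph has a pocket with fewer than
$|Z|$ neighbors. Undoing the contraction gives a pocket of $G$ that has
either fewer than $|Z|$ neighbors, or exactly $|Z|$ neighbors including
$u\notin Z$. Both would put us in Case~1. So induction yields outcome (1)
in the contracted graph, and hence in $G$.

\case{3: Neither of the previous cases applies.}
The free branch sets are single vertices; let $Y$ be a set of $|Z|$ of
them. A set of fewer than $|Z|$ vertices misses some $y\in Y$, and by
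$(*)$ it does not separate $y$ from $Z$. Hence there are $|Z|$ disjoint
$Z$--$Y$ paths. As $Y$ is a clique in $G$, they form the image required
in (1).

\medskip
To test for Case~1 and find $W$, compute for every free branch set $F$
and every $z\in Z$ a set with the fewest neighbors among those that
include $F$ and avoid $Z\cup N(\{z\})$, if there are any. Each of these
is a minimum cut computation. Every case makes at most one recursive
call, on a smaller graph, so the running time is polynomial.
\end{proof}

\subsection{A center without a large clique minor}

Outcome (2) of Lemma~\ref{lem:root} allows us to replace the pocket by a
clique on its neighbors.

\begin{proof}[Proof of Lemma~\ref{lem:minorfree}]
We use induction on $|G|$. Search for a clique image of order $2s$ in
$G\cup K[S]$. If there is none, return the center $V(G)$. Otherwise apply
Lemma~\ref{lem:root} with $Z=S$. In outcome (1) we are done. In outcome
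(2) we get a nonempty set $W\subseteq V(G)\setminus S$ with $|N(W)|<s$
and a clique image $J$ in $G[N[W]]$ rooted at $N(W)$. Apply induction to
$S$ and
\[
G':=(G\setminus W)\cup K[N(W)].
\]
If this returns a clique image in $G'$ rooted at $S$, replace every
vertex of $N(W)$ occurring in it by the branch set of $J$ containing that
vertex. This gives a clique image in $G$ rooted at $S$.

Otherwise it returns a center $B$ for $(G',S)$ whose torso satisfies
(ii). Let $C$ be a component of $G\setminus B$. If $C\subseteq W$, then
$N(C)\subseteq N(W)\cap B$, which is a clique of size less than $s$ in
$G'[B]$. Suppose that $C\not\subseteq W$. A path of $G$ with both ends
outside $W$ becomes a path of $G'$ when its vertices in $W$ are skipped.
Consequently $C\setminus W$ lies in a single component $C'$ of
$G'\setminus B$, and $N(C)\subseteq N^{G'}(C')$. It follows that $B$ is a
center for $(G,S)$, and that its torso for $(G,S)$ is a subgraph of its
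torso for $(G',S)$. We return $B$.

Each round makes one call to Theorem~\ref{th:minor}, and there are at
most $|G|$ rounds.
\end{proof}

\subsection{A center with few vertices of large degree}

We first show that, unless we find a subdivision, one of any $k$ vertices
can be cut off from the clique image. We then show how a small cut leads
to a smaller center.

\begin{lem}\label{lem:subdiv}
Given a clique image $I$ of order $s$ in $G$ and distinct vertices
$v_1,\dots,v_k$, one can find in polynomial time a subdivision of $K_k$
in $G$, or a set $W\subseteq V(G)$ that includes a branch set of $I$ and
satisfies $|N(W)|<p$ and $v_i\notin N[W]$ for some $i$.
\end{lem}

\begin{proof}
Form $G^*$ from $G$ by adding, for each $i$, $k-2$ copies of $v_i$, each
adjacent to the neighbors of $v_i$ in $G$. Denote $v_i$ and its copies by
$z_{ij}$, where $j\in\{1,\dots,k\}\setminus\{i\}$. The set $Z$ of all
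$z_{ij}$ has size $p=s/2$, so Lemma~\ref{lem:root} applies to $G^*$, $Z$,
and $I$.

In outcome (1), for all $i<j$ join $z_{ij}$ to $z_{ji}$ by a path in the
union of their two branch sets. These paths are disjoint and have no
inner vertex in $Z$. Replacing each $z_{ij}$ by $v_i$ turns them into a
subdivision of $K_k$ in $G$.

In outcome (2), the pocket $W$ lies in $V(G)\setminus\{v_1,\dots,v_k\}$
and has fewer than $p=|Z|$ neighbors in $G^*$, hence also in $G$. In
particular, some $z_{ij}$ has no neighbor in $W$, and then neither has
$v_i$.
\end{proof}

\begin{lem}\label{lem:shrink}
Let $B$ be a center for $(G,S)$, and let $X\subseteq B$ with $|X|=s$. If
there are no $s$ disjoint $X$--$S$ paths in $G$, then a center $B'$ with
$|B'|<|B|$ can be found in polynomial time.
\end{lem}

\begin{proof}
Let $Q$ be a smallest set separating $X$ from $S$. By Menger's Theorem,
$|Q|<s$ and there are $|Q|$ disjoint $X$--$S$ paths, each containing one
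vertex of $Q$. For $q\in Q$, let $P_q$ be the segment from $X$ to $q$ of
the path through $q$. Let $D$ be the union of the components of
$G\setminus Q$ that meet $S$. Then $D$ avoids $X$ and all the paths
$P_q$. Put
\[
B':=Q\cup(B\cap D).
\]
We have $S\subseteq B'$ and $|B'|\le|Q|+|B\setminus X|<|B|$.

Let $C'$ be a component of $G\setminus B'$. It lies in a component of
$G\setminus Q$. If $C'$ avoids $D$, then $N(C')\subseteq Q$, so
$|N(C')|<s$. Otherwise $C'\subseteq D\setminus B$, so $C'$ lies in a
component $C$ of $G\setminus B$. The neighbors of $C'$ in $B\cap D$
belong to $N(C)\cap D$. Any other neighbor $q$ of $C'$ is in $Q\cap
N[C]$. Since $P_q$ joins $q$ to $X\subseteq B$, it contains a vertex of
$N(C)$. The vertices obtained in this way are distinct and lie outside
$D$. Hence $|N(C')|\le|N(C)|<s$, and $B'$ is a center.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
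Let $I$ be the given image, and start with the center $B=V(G)$. It
suffices to show that if the torso of $B$ violates (i), then we can find
a subdivision of $K_k$ or a smaller center; the latter can happen at most
$|G|$ times.

Apply Lemma~\ref{lem:subdiv} to $I$ and $k$ vertices of degree at least
$2k^4$ in the torso. Unless it returns a subdivision, we get a set $W$
that includes a branch set of $I$ and has $|N(W)|<p$, and a vertex $v\in
B\setminus N[W]$ of degree at least $2k^4$ in the torso.

Consider a neighbor $u\in N[W]\setminus S$ of $v$ in the torso. Some
$v$--$u$ path of $G$ has no inner vertex in $B$, and this path contains a
vertex $q\in N(W)$. Either $q=u$, or $q$ lies in a component $C$ of
$G\setminus B$ with $u\in N(C)$. So each $q$ accounts for fewer than $s$
vertices $u$. Counting also the vertices of $S$, we see that $v$ has at
most $(p-1)s+s=ps$ torso neighbors in $N[W]$. Since $ps+s=2p(p+1)\le
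2k^4$, there is a set $X\subseteq B\setminus N[W]$ of size $s$.

Suppose that there are $s$ disjoint $X$--$S$ paths. Unite each path with
the branch set of $I$ that contains its end in $S$. This gives $s$
connected sets, and no vertex lies in more than two of them. Each of them
meets $X$, which is outside $N[W]$. Each also meets $N[W]$, because its
branch set equals or touches one inside $W$. Thus each meets $N(W)$, and
$|N(W)|\ge s/2=p$, a contradiction. Hence Lemma~\ref{lem:shrink} applies
to $X$ and gives a smaller center.
\end{proof}

\section{Conclusions}

The structure theorem for excluded topological subgraphs comes down to
two reductions: replacing a pocket by a clique, and shrinking a bag along
a minimum cut. The resulting algorithm is polynomial in both $n$ and $k$
except for the clique minor searches in Lemma~\ref{lem:minorfree}. In
particular, it avoids the enumerations over subsets of an unbreakable set
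used in~\cite{GM}.

Both reductions make arbitrary choices, so the proof does not give the
isomorphism-invariant decompositions on which the isomorphism test
of~\cite{GM} rests. It would be interesting to know whether these can be
obtained by an equally short argument.

\end{document}
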